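# Information retrieval near higher-order exceptional points with $\mathcal{PT}$ or anti-$\mathcal{PT}$ symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-Hermitian qubit periodically recovers the information it has lost, and this retrieval has been attributed to the coalescence of its eigenstates. We prove a quantitative law of this kind for any number $N$ of levels. For nonresonant spectra, the fraction of time with complete retrieval is fixed, up to constant factors, by a determinant of eigenstate overlaps. Near an exceptional point of order $N$ with level splitting $\varepsilon$, the mean recurrence time grows as $\varepsilon^{-N(N-1)/2}$ for $\mathcal{PT}$ symmetry and as $\varepsilon^{-\lfloor N/2\rfloor^2}$ for anti-$\mathcal{PT}$ symmetry. For most spectra the first recurrence obeys the same law. Partial retrieval of $k\le N/2$ dimensions generically has exponent $k(k-1)$ or $k(k-1)/2$, respectively, and retrieval of more than half of the dimensions forces retrieval of all. These laws replace the previously proposed universal recurrence exponent for every $N\ge3$.

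---

A lossy quantum system, conditioned on survival, evolves under a non-Hermitian Hamiltonian. Parity-time ($\mathcal{PT}$) symmetry can keep the spectrum real [1], up to a common decay rate, until an exceptional point (EP) is reached. Kawabata, Ashida and Ueda [2] showed that such a system retrieves information that has flowed out of it. They proposed that the recurrence time diverges universally as $|\lambda|^{-1/N}$ at distance $\lambda$ from an EP of order $N$. The case $N=2$ was confirmed with single photons [3].

Retrieval also occurs with anti-$\mathcal{PT}$ symmetry [4]. Ding *et al.* [5] realized an anti-$\mathcal{PT}$ Floquet qubit in a trapped ion. They observed both entropy revivals and eigenstate coalescence, and interpreted the first as a consequence of the second. Higher orders are also accessible: entropy dynamics has been measured across a fourth-order EP [6], and tomography performed at a third-order EP [7].

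The theory of retrieval, however, rests on periodic motion. The argument of Ref. [2] takes a common multiple of the Bohr periods, which a generic multilevel spectrum does not have. Liu and Zheng [8] noted that recurrence need not be periodic and proved a qualitative recurrence theorem. The quantitative bounds of Refs. [9,10] concern Hermitian systems, whose eigenstates cannot coalesce.

Here, we determine how often information is retrieved in an $N$-level system. We first relate complete retrieval to the eigenstate overlaps, uniformly over all configurations of eigenstates. We then obtain the critical exponents of complete and partial retrieval at an EP of any order, and finally the time of the first return. The qubit of Ref. [5] is the case $N=2$. From $N=3$ on, the two symmetries fall into different universality classes. Proofs are given in the Supplemental Materials.

We consider a Floquet Hamiltonian observed at integer multiples of its period $T$,

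$$H=A-i\gamma I,\qquad U(t)=e^{-iAt},\qquad \bar\rho(t)=\frac{U\rho(0)U^\dagger}{\mathrm{Tr}[U\rho(0)U^\dagger]}. \tag{1}$$

The matrix $A$ is traceless, with distinct real eigenvalues $E_j$ and spectral projectors $P_j$. This is the relevant regime, because unequal decay rates or a Jordan block make the condition number of the propagator diverge at long times. Let $n=\lfloor N/2\rfloor$. We label two classes by an index $\beta$.

* **$\mathcal{PT}$ class, $\beta=2$.** The spectrum is unconstrained. We set $X_j=P_j$ for $1\le j\le N$. The spectrum is *nonresonant* if $2\pi/T$ and the differences $E_j-E_N$, $j<N$, are rationally independent.
* **Anti-$\mathcal{PT}$ class, $\beta=1$.** The symmetry pairs the levels as $E_{-j}=-E_j$, with a zero level for odd $N$. We set $X_j=P_j-P_{-j}$ for $1\le j\le n$. The spectrum is *nonresonant* if $2\pi/T,E_1,\dots,E_n$ are rationally independent. This is the symmetry broken region of Ref. [5].

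As in Ref. [5], we start from the maximally mixed state and follow the entropy $S=-\mathrm{Tr}\,\bar\rho\log_2\bar\rho$. Let $f$ be the long-time fraction of observations with $S\ge s$. All bounds below hold for both the lower and the upper limit of this fraction. We call the retrieval *complete* when $s>\log_2(N-1)$, since all $N$ dimensions must then carry weight. The eigenstates enter through

$$\mathcal V=(\det G)^{-1/2},\qquad G_{jl}=\mathrm{Re}\,\mathrm{Tr}\,X_j^\dagger X_l . \tag{2}$$

For $\beta=2$, $G$ is the real part of the Chalker–Mehlig overlap matrix [11].

**Theorem 1.** *Let $\log_2(N-1)<s<\log_2N$. There are positive constants $c,C$, depending only on $N$ and $s$, such that every nonresonant $A$ satisfies*

$$c\,\mathcal V\le f\le C\,\mathcal V. \tag{3}$$

*For every $A$, resonant or not, and every $t_1>0$, the entropy exceeds $s$ at one of the first $C/\mathcal V$ positive multiples of $t_1$.*

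The constants do not deteriorate as eigenstates coalesce, whatever the Jordan structure of the limit. For the qubit of Ref. [5], $A=-\alpha(J\sigma_z+i\Gamma\sigma_x)$ has eigenstate overlap $o=\Gamma/J<1$, and $\mathcal V^2=(1-o^2)/[2(1+o^2)]$. Equation (3) thus connects the two quantities measured there.

To study criticality, let $A$ tend to a single nilpotent Jordan block $A_0$. Write $E_j=\varepsilon\omega_j$ with $\varepsilon^2=\mathrm{Tr}A^2$, and assume that $\omega$ tends to a vector with distinct entries, the *shape* of the spectrum. The notation $\asymp$ means equality up to positive factors bounded above and below as $\varepsilon\to0$.

We treat entropy and distinguishability together. A *witness* $W$ is a function of the propagator that is unchanged by nonzero scalar factors, and is continuous at invertible matrices and at nonzero polynomials in $A_0$. The entropy is a witness. So is the trace distance $D$ between two evolved states [2], provided that $A_0^{N-1}$ annihilates neither initial state. From now on, $f$ is the fraction of observations with $W\ge s$. An *episode* is a maximal run of consecutive such observations.

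Call a complex polynomial *admissible* if $\beta=2$, or if $\beta=1$ and it is a real polynomial in $ix$. The largest value of the witness at rank $k$ or less is

$$w_k=\max\{W(F):\ F=A_0^{N-k}g(A_0)\ne0,\ g\text{ admissible}\}. \tag{4}$$

Both $S$ and $D$ have $w_1=0$. One statement below needs the shape to be *regular*, an algebraic condition defined in Sec. III. Almost every shape is regular, and so is almost every shape symmetric under $\omega\to-\omega$.

**Theorem 2.** *Let $A\to A_0$ through nonresonant spectra.*

*(a) If $w_n<s<W(I)$, then $f\asymp\varepsilon^{\nu_*}$, where*

$$\nu_*=\begin{cases}N(N-1)/2,&\mathcal{PT},\\ \lfloor N/2\rfloor^2,&\text{anti-}\mathcal{PT}.\end{cases} \tag{5}$$

*(b) If $2\le k\le n$, $w_{k-1}<s<w_k$, and the shape is regular, then $f\asymp\varepsilon^{\nu_k}$, where*

$$\nu_k=\beta k(k-1)/2. \tag{6}$$

*When $\beta=2$ and $N=2k$, the upper bound carries an extra factor $\ln(1/\varepsilon)$.*

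*(c) In both cases, the mean time between episodes is $\asymp T/f$.*

The exponent is therefore a staircase in the threshold. It climbs through the values (6) up to half of the Hilbert space and then jumps to $\nu_*$.

The recurrence time of Ref. [2] refers to the first return. No law of the form (5) can hold for the first return of every spectrum, because commensurate levels revive at times of order $1/\varepsilon$. It does hold for most spectra, even inside a very small window.

**Theorem 3.** *Let $w_n<s<W(I)$ and $\nu_*>1$. Let the spectrum range over a cube of side $\varepsilon^2$, centered at $\varepsilon\omega$, in the space of traceless ($\beta=2$) or symmetric ($\beta=1$) spectra, with $A\to A_0$ uniformly. There is a fixed $t_0$ such that the first observation time $\tau\ge t_0$ with $W\ge s$ always satisfies*

$$c\,\varepsilon^{-1}\le\tau\le C\varepsilon^{-\nu_*}.$$

*For every $\eta>0$, the fraction of the cube with $\tau\le\eta\,\varepsilon^{-\nu_*}$ is at most $C[\eta+\varepsilon\ln(1/\varepsilon)]$.*

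To compare with Ref. [2], let $A$ depend analytically on $\lambda$, with real spectrum for $\lambda>0$. Then $\varepsilon^2=\mathrm{Tr}A^2$ is analytic, so $\varepsilon=O(\lambda^{1/2})$ at every order $N$. Such square-root unfolding is known from spin models [12]. We take $\varepsilon\asymp\lambda^{1/2}$. The coefficient of $x^{N-l}$ in the characteristic polynomial is analytic and $O(\lambda^{l/2})$, hence $o(\varepsilon^l)$ for odd $l$. The shape is then symmetric even in the $\mathcal{PT}$ class, which is why we cover symmetric shapes there. The recurrence time diverges as $\lambda^{-z}$, with the following values of $z$.

| $N$ | Ref. [2] | $\mathcal{PT}$, complete | anti-$\mathcal{PT}$, complete | $\mathcal{PT}$, $k=2,3$ | anti-$\mathcal{PT}$, $k=2,3$ |
|---|---|---|---|---|---|
| 2 | 1/2 | 1/2 | 1/2 | – | – |
| 3 | 1/3 | 3/2 | 1/2 | – | – |
| 4 | 1/4 | 3 | 2 | 1 | 1/2 |
| 5 | 1/5 | 5 | 2 | 1 | 1/2 |
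| 6 | 1/6 | 15/2 | 9/2 | 1, 3 | 1/2, 3/2 |

An explicit $\mathcal{PT}$ example is the real matrix

$$A=\begin{pmatrix}\lambda&1&0\\ \lambda&0&1\\0&0&-\lambda\end{pmatrix},\qquad E=-\lambda,\quad \tfrac\lambda2\pm\sqrt{\lambda+\tfrac{\lambda^2}4}.$$

It is nonresonant for all but countably many $\lambda>0$. Since $w_n=w_1=0$, revivals of $D$ to any fixed level in $(0,D(0))$ are spaced on average by a time $\asymp\lambda^{-3/2}$. This is much longer than both $\lambda^{-1/3}$ and the inverse splitting $\lambda^{-1/2}$. For $N\ge4$, two pure states with linearly independent images under $A_0^{N-2}$ have $w_2>0$, and revivals of $D$ to levels below $w_2$ follow the $k=2$ entries.

The anti-$\mathcal{PT}$ staircase is realized by the chain

$$A=\sum_{j=1}^{N-1}\left(|j\rangle\langle j+1|+\lambda\kappa_j^2\,|j+1\rangle\langle j|\right),\qquad\kappa_j>0, \tag{7}$$

with $\mathcal P=\mathrm{diag}[(-1)^j]$ and $\mathcal T$ complex conjugation. For $N=2$ it is the qubit of Ref. [5], up to a rotation and a unit of energy. Here $A_0^{N-k}$ is a partial isometry of rank $k$, so the entropy thresholds are exactly $w_k=\log_2k$.

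The matrix (7) is similar to $\sqrt\lambda$ times a symmetric chain with couplings $\kappa_j$. Its positive eigenvalues have a Jacobian of full rank in the $\kappa_j$ near the dimerized limit, and hence almost everywhere by analyticity. For almost all couplings, Theorem 2 therefore applies outside a countable set of $\lambda$.

For large enough $\gamma$, $e^{-iHT}$ is a contraction. Its singular value decomposition gives a three-step drive of the type used in Ref. [5]: a rotation, level-dependent loss, and a second rotation. The price is a survival probability of order $e^{-2\gamma t}$ at a complete retrieval, so in a passive system the partial revivals are far cheaper to observe.

In summary, we have turned the link between eigenstate coalescence and information retrieval into a two-sided law for any number of levels. Near a higher-order EP it gives exponents that grow quadratically with the order and distinguish $\mathcal{PT}$ from anti-$\mathcal{PT}$ symmetry. Partial retrieval has its own hierarchy of exponents, which ends at half of the Hilbert space. For partial retrieval we have determined the mean recurrence time only. Its first-return statistics, nonregular shapes, and the necessity of the logarithm in Theorem 2(b) remain open.

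---

# Supplemental Materials

Matrix norms are Hilbert–Schmidt norms. A bar on a polynomial conjugates its coefficients. The constants $c,C,K$ may change from line to line. From Sec. II on, they may depend on $A_0$, $W$, $s$, $T$ and the shape, but not on $\varepsilon$.

## I. Complete retrieval and eigenstate overlaps

Averaging over phases and the pigeonhole argument are standard in recurrence theory [9,10]. Comparing the bounded part of a matrix torus with a discriminant is an idea familiar from the theory of torus orbits [13]. We prove the version we need.

Let $\mathfrak g$ be the real span of the $X_j$, and let $\mathbb T=e^{i\mathfrak g}$, a torus with normalized Haar measure $\mu$. For nonresonant spectra, Weyl's theorem says that the observed propagators equidistribute in $\mathbb T$, modulo a global phase when $\beta=2$. The lower and upper limiting fractions therefore lie between $\mu\{W>s\}$ and $\mu\{W\ge s\}$.

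**Lemma 1.** *If $U\in\mathbb T$ and $\|U\|\le K$, then $U=e^{iX}$ with $X=\sum_j\theta_jP_j$, real $\theta_j$, and $\|X\|\le C(N,K)$.*

*Proof.* Some arc of the unit circle of length $2\pi/N$ has no eigenvalue of $U$ in its interior. Cut the logarithm along the ray through its midpoint. Enclose the spectrum by the boundary of an annular sector that avoids the cut and stays at distance $c(N)$ from the eigenvalues. On this contour, $(\zeta-U)^{-1}=\mathrm{adj}(\zeta-U)/\det(\zeta-U)$ is bounded in terms of $N$ and $K$. Cauchy's formula then bounds $\log U$. ∎

*Proof of Theorem 1.* For $X=\sum_j\theta_jX_j$ we have $\|X\|^2=\theta^TG\theta$ and $|\theta_j|\le\|X\|$. Hence the set

$$B_\delta=\{e^{iX}:X\in\mathfrak g,\ \|X\|\le\delta\}$$

satisfies $\mu(B_\delta)\le C(N)\,\delta^{\dim\mathfrak g}\,\mathcal V$, with equality for $\delta<\pi$. For small $\delta=\delta(N,s)$, every element of $B_{2\delta}$ is so close to $I$ that $S>s$. This proves the lower bound in (3).

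Conversely, $S\ge s>\log_2(N-1)$ bounds the least eigenvalue of $\bar\rho$ away from zero, by compactness. The condition number of $U$ is then bounded, and $|\det U|=1$ gives $\|U\|\le K(N,s)$.

For $\beta=2$, Lemma 1 places $U$ in $B_C$. For $\beta=1$, the numbers $\theta_j+\theta_{-j}$ in Lemma 1, and the phase of the zero level if present, are bounded multiples of $2\pi$. Two logarithms with the same values of these numbers differ by an element of $\mathfrak g$. So boundedly many translates of $B_{2C}$ cover $\{\|U\|\le K\}$. In both classes,

$$\mu\{\|U\|\le K\}\le C(N,K)\,\mathcal V, \tag{S1}$$

which proves the upper bound.

Finally, more than $1/\mu(B_\delta)$ translates $U(jt_1)B_\delta$ cannot be disjoint. Hence $U(jt_1)\in B_{2\delta}$ for some $1\le j\le1/\mu(B_\delta)$. ∎

## II. Complete retrieval near the exceptional point

The matrices $I,A_0,\dots,A_0^{N-1}$ are linearly independent. So, uniformly for $A$ near $A_0$,

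$$\Big\|\sum_{j<N}a_jA^j\Big\|\asymp\max_j|a_j|. \tag{S2}$$

The space $\mathfrak g$ consists of the matrices $\phi(A)$ with $\phi$ real of degree below $N$, and odd when $\beta=1$. The map from the coefficients of $\phi$ to the phases $\phi(E_j)$ has a Vandermonde determinant. Computing the volume of the unit ball of $\mathfrak g$ in both coordinates gives

$$\mathcal V\asymp\prod_{j<l}|E_j-E_l|\quad(\beta=2),\qquad \mathcal V\asymp\prod_{j=1}^n|E_j|\prod_{1\le j<l\le n}|E_j^2-E_l^2|\quad(\beta=1).$$

In both cases $\mathcal V\asymp\varepsilon^{\nu_*}$.

By interpolation, each $U\in\mathbb T$ equals $p(A)$ for a unique admissible polynomial $p=\sum_{j<N}a_jx^j$. Moreover, $p\bar p\equiv1$ modulo the characteristic polynomial of $A$.

**Lemma 2.** *If $s>w_n$, there is $K$ such that, for $A$ near $A_0$ and $U\in\mathbb T$, $W(U)\ge s$ implies $\|U\|\le K$.*

*Proof.* Otherwise, take a sequence with $A\to A_0$, $W\ge s$ and $\|U\|\to\infty$. Along a subsequence, $p/\max_j|a_j|$ tends to an admissible $F\ne0$ with $F\bar F\equiv0\pmod{x^N}$. The polynomials $F$ and $\bar F$ vanish to the same order at $0$, so $x^{N-n}$ divides $F$. Then $s\le W(F(A_0))\le w_n$, a contradiction. ∎

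*Proof of Theorem 2(a).* Lemma 2 and (S1) give the upper bound. Since $W(I)>s$, we have $W>s$ on $B_{2\delta}$ for a small fixed $\delta$, which gives the lower bound. ∎

*Proof of Theorem 2(c).* For any nonzero $F$ of degree below $N$, the coefficient of $x^{N-1}$ in $e^{-itx}F(x)$ dominates all lower ones as $t\to\infty$. Thus $W(e^{-itA_0}F(A_0))\to w_1<s$.

By continuity and compactness of the unit sphere of polynomials, there is $L$ with the following property. For all $A$ near $A_0$ and all such $F$, we have $W(U(jT)F(A))<s$ for some $1\le j\le L$. Every episode therefore contains between $1$ and $L$ observations, and the mean spacing lies between $T/f$ and $LT/f$. ∎

## III. Regular shapes

Call a pair of real polynomials $(r,w)$ *critical* for $\omega$ if $r^2w$ is nonconstant, equals $1$ at every $\omega_j$, and $\deg(rw)\le N-2$. The shape is *regular* if every critical pair is coprime and has $\deg(rw)=N-2$. This condition is invariant under shifting and rescaling $\omega$. By counting degrees, all shapes are regular for $N\le4$.

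For any pair with $r^2w$ nonconstant and $\deg(rw)\le N-2$,

$$(r^2w)'=r\psi,\qquad \psi=2r'w+rw'\ne0,\qquad\deg\psi\le N-3. \tag{S3}$$

**Lemma 3.** *Nonregular shapes have measure zero, both among all shapes and among symmetric shapes.*

*Proof.* Fix $\deg r$ and $\deg w$. The triples $(\omega,r,w)$ that violate regularity form a semialgebraic set. Suppose that its projection to the shapes has positive measure. By semialgebraic choice and generic smoothness [14], there is then a smooth family of violating pairs over an open set of shapes.

Let $\partial_j$ be the derivative with respect to the free parameter $\omega_j$, and put

$$\zeta_j=2w\,\partial_jr+r\,\partial_jw .$$

This polynomial has degree at most $\deg(rw)\le N-2$. Differentiating $(r^2w)(\omega_l)=1$ and using $r(\omega_l)\ne0$ gives

$$\zeta_j(\omega_l)=-\psi(\omega_l)\,\partial_j\omega_l .$$

For unconstrained shapes, $\zeta_j$ vanishes at $N-1$ nodes and is therefore zero. Then $\psi$ vanishes at all $N$ nodes, contradicting (S3).

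For symmetric shapes, $\zeta_j$ vanishes at the $N-2$ nodes other than $\pm\omega_j$. If every $\zeta_j$ were zero, $\psi$ would have $2n\ge N-1$ roots, again contradicting (S3). So some $\zeta_j$ has degree exactly $N-2$, and all its roots are nodes. This forces $\deg(rw)=N-2$. A common root of $r$ and $w$ would be a root of $\zeta_j$, hence a node, where $r\ne0$. The pair therefore does not violate regularity, a contradiction. ∎

## IV. Partial retrieval

Fix $2\le k\le n$ and put $m=N-k$. Write $U=q(A/\varepsilon)$ with $q=\sum_{j<N}b_jx^j$, so that $a_j=b_j\varepsilon^{-j}$. The polynomial $q$ interpolates the eigenvalues of $U$ at the nodes $\omega_j$, so its coefficients are bounded. We regard $\mathbb T$ as the fixed torus of these eigenvalues and define

$$\Phi(q)=(b_{m+1},\dots,b_{N-1}).$$

For $\beta=1$ we have $b_j\in i^j\mathbb R$. The target of $\Phi$ thus has real dimension $\beta(k-1)$ in both classes.

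### A. Critical points of $\Phi$

Let $\chi=\prod_j(x-\omega_j)$. We also allow the confluent case $\chi=x^N$. In either case, $q\bar q\equiv1\pmod\chi$, and the tangent vectors at $q$ are $iq\phi\bmod\chi$, with $\phi$ real, and odd when $\beta=1$.

Let $\ell(F)$ be the coefficient of $x^{N-1}$ in $F\bmod\chi$. The pairing $\ell(F_1F_2)$ is nondegenerate modulo $\chi$. For distinct nodes, $\ell(F)=\sum_jF(\omega_j)/\chi'(\omega_j)$.

The functionals $\ell(h\,\cdot)$ with $\deg h\le k-2$ vanish on polynomials of degree at most $m$. Counting dimensions, every real linear functional on the target of $\Phi$ has the form $\mathrm{Re}\,\ell(h\,\cdot)$ with such an $h$. For $\beta=1$, symmetrization lets us take $\bar h(-x)=(-1)^{N-1}h(x)$.

**Lemma 4.** *Suppose that $\Phi(q)=0$, and that $\mathrm{Re}\,\ell(h\,\cdot)$ annihilates all tangent vectors at $q$, with $h\ne0$ as above. Write $q=ru$, with $r$ real and $u,\bar u$ coprime, and put $w=u\bar u$. Then $h$ is a real polynomial times $\bar u$, $r^2w\equiv1\pmod\chi$, and*

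$$\deg u\le k-2,\qquad \deg(rw)\le N-2 .$$

*For $\beta=1$, $\deg(rw)\le N-3$.*

*Proof.* Let $\mathrm{Im}(hq)$ denote the coefficientwise imaginary part. The hypothesis says that $\ell(\phi\,\mathrm{Im}(hq))=0$ for all allowed $\phi$. For $\beta=1$, $\mathrm{Im}(hq)$ has parity $(-1)^N$, so the same equation holds automatically for even $\phi$.

In both classes, nondegeneracy gives $\mathrm{Im}(hq)\equiv0\pmod\chi$. Since $\deg(hq)\le N-2$, the polynomial $hq$ is real. Thus $hu=\bar h\bar u$, and $h$ is a real polynomial times $\bar u$. In particular, $rw$ divides $hq$. For $\beta=1$, the real polynomial $hq$ has parity $(-1)^{N-1}$, so its degree cannot be $N-2$. ∎

We draw three consequences at a nonconstant zero $q$ of $\Phi$.

**(i) If $\chi=x^N$, then $\Phi$ is a submersion at $q$.** Otherwise, Lemma 4 gives $r^2w\equiv1\pmod{x^N}$. Since $r(0)\ne0$, $x^{N-1}$ divides $\psi$, contradicting (S3).

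**(ii) If $\beta=1$ and the shape is regular, then $\Phi$ is a submersion at $q$.** Otherwise, Lemma 4 gives a critical pair with $\deg(rw)\le N-3$.

**(iii) If $\beta=2$ and the shape is regular, then $\Phi$ has corank at most one at $q$. In the corank-one case, its critical component has a Hessian of rank at least $e=N-2k+2$ on $\ker d\Phi$.**

To see this, suppose that $\Phi$ is not a submersion. Regularity forces $\deg q=m$, $\deg u=k-2$ and $\deg r=e$. So $h$ is a real constant times $\bar u$, and the corank is one. At the nearby point with eigenvalues $q(\omega_j)e^{i\theta_j}$, the critical component is

$$\Phi_0=\sum_j\frac{(rw)(\omega_j)}{\chi'(\omega_j)}\cos\theta_j .$$

For real $v$ with $\deg v<e$, the direction $\theta_j=v(\omega_j)/r(\omega_j)$ changes $q$ by $iuv$. This has degree below $m$, so the direction lies in $\ker d\Phi$. On these directions the Hessian of $\Phi_0$ is

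$$-\sum_j\frac{(w v_1v_2)(\omega_j)}{(r\chi')(\omega_j)}=\sum_{x:\,r(x)=0}\mathrm{Res}_x\,\frac{wv_1v_2}{r\chi}.$$

There is no residue at infinity, because the numerator has degree at most $N+e-4$. The residue pairing modulo $r$ is nondegenerate, and $w$ and $\chi$ are coprime to $r$. This form therefore has rank $e$, proving (iii).

### B. Volume of a preimage

Let $B$ be a box in the target of $\Phi$, of small volume $|B|$. In a neighborhood where $\Phi$ is a submersion, $\Phi^{-1}(B)$ has measure at most $C|B|$. The bound is uniform under small changes of the nodes.

At a critical point of type (iii), use the noncritical components of $\Phi$ as coordinates. The Morse lemma with parameters [15] then writes $\Phi_0$ as a nondegenerate quadratic form in $e$ variables $\xi$, plus a function of the other coordinates and of the nodes.

For $e\ge3$, the values of such a form on a bounded set have bounded density. The bound $C|B|$ therefore persists.

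For $e=2$, which means $N=2k$, remove the set $|\xi|^2\le|B|$, whose measure is $O(|B|)$. On the remainder the density is $O(\ln(1/|B|))$. The bound becomes $C|B|\ln(1/|B|)$.

### C. Upper bound in Theorem 2(b)

We first claim that $W(U)\ge s>w_{k-1}$ implies

$$|a_j|\le K\max_{l\le m}|a_l|\qquad(j>m). \tag{S4}$$

Otherwise, a normalized subsequence would tend to a nonzero admissible polynomial divisible by $x^{m+1}=x^{N-(k-1)}$. Its witness value would be at most $w_{k-1}$, a contradiction.

By (S4), $|b_{m+l}|\le C\varepsilon^l$ for $1\le l\le k-1$. So $\Phi(q)$ lies in a box of volume $C\varepsilon^{\nu_k}$.

Outside a fixed neighborhood of the constant polynomials, cover the zeros of $\Phi$ at the limiting shape by finitely many neighborhoods as in Sec. IV B. For small $\varepsilon$ they contain the preimage of the box in that region. Its measure is at most $C\varepsilon^{\nu_k}$, with the extra logarithm when $\beta=2$ and $N=2k$.

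The constants need separate treatment, since $\Phi$ is more singular there. After removing a global phase, or a sign when $\beta=1$, write the eigenvalues of $U$ as $e^{i\phi(\omega_j)}$. Here $\phi=\sum_{l=1}^{N-1}\phi_lx^l$ is real, and odd when $\beta=1$. Define

$$\Omega_R=\{|\phi_l|\le R^l\text{ for all }l\},\qquad\mu(\Omega_R)\le CR^{\nu_*}.$$

On the shell $\Omega_R\setminus\Omega_{R/2}$, put $\phi_l=R^ly_l$. The vector $y$ ranges over a fixed compact set that excludes $0$, and $d\mu\le CR^{\nu_*}dy$.

We have $q(x)=\tilde q(Rx)$, where $\tilde q=\sum_j\tilde b_jx^j$ interpolates $\exp(i\sum_ly_lx^l)$ at the nodes $R\omega_j$. By Hermite's interpolation formula, the $\tilde b_j$ are smooth in $y$ and in the nodes, including when all nodes coincide at $0$. In that limit $\tilde q$ is nonconstant, so (i) applies at every zero of $y\mapsto\Phi(\tilde q)$. By compactness, the submersion bound holds uniformly for all $R\le R_0$, with some fixed $R_0>0$.

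Now $a_j=\tilde b_j(R/\varepsilon)^j$. For $\varepsilon\le R\le R_0$, (S4) gives $|\tilde b_{m+l}|\le C(\varepsilon/R)^l$. The shell therefore contributes at most

$$CR^{\nu_*}(\varepsilon/R)^{\nu_k}.$$

When $\varepsilon/R$ is not small, this estimate holds trivially.

Since $k\le n$, we have $\nu_*>\nu_k$. The sum over dyadic $R$ is thus $O(\varepsilon^{\nu_k})$. The remaining core, with $R\le2\varepsilon$, contributes $O(\varepsilon^{\nu_*})$. This proves the upper bound.

### D. Lower bound in Theorem 2(b)

Take $\chi$ at the limiting shape. For small $\eta>0$, the polynomial $1+\eta x^{N-2k}\chi(x)$ has degree $2m$ and is positive on $\mathbb R$. Factor it as $q_*\bar q_*$, with all roots of $q_*$ in the upper half-plane and $q_*(0)>0$. Then $|q_*(\omega_j)|=1$.

For $\beta=1$ the factored polynomial is even, so uniqueness of the factorization gives $\bar q_*(-x)=q_*(x)$. If in addition $N$ is odd, then $q_*(0)=1$. Thus $q_*$ is a point of $\mathbb T$ in both classes.

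It is a zero of $\Phi$, with leading coefficient $b_m^*\ne0$. In the notation of Lemma 4 it has $\deg u=m>k-2$. So $\Phi$ is a submersion at $q_*$, for every shape.

Since $s<w_k$, continuity lets us choose an admissible $g=1+\sum_{l=1}^{k-1}g_lx^l$ with $W(A_0^mg(A_0))>s$. Consider the points in a small fixed neighborhood of $q_*$ for which

$$\left|\frac{b_{m+l}}{b_m^*\varepsilon^l}-g_l\right|\le\delta\qquad(1\le l\le k-1).$$

By the implicit function theorem, they have measure at least $c\varepsilon^{\nu_k}$. At these points,

$$\frac{\varepsilon^mU}{b_m^*}=\frac{b_m}{b_m^*}A^m+\sum_{l=1}^{k-1}\frac{b_{m+l}}{b_m^*\varepsilon^l}A^{m+l}+O(\varepsilon).$$

If the neighborhood, $\delta$ and $\varepsilon$ are small, this is close to $A_0^mg(A_0)$, and so $W(U)>s$. This completes the proof of Theorem 2. ∎

## V. First retrieval time

*Proof of Theorem 3.* The pigeonhole argument of Sec. I, with $t_1$ the least multiple of $T$ exceeding $t_0$, gives $\tau\le C\varepsilon^{-\nu_*}$.

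For the lower bounds, suppose that $W(U(t))\ge s$. Lemmas 1 and 2 and (S2) give $U(t)=e^{-i\phi(A)}$, where $\phi$ is a real polynomial of degree below $N$ with bounded coefficients. Hence

$$y_j:=tE_j-\phi(E_j)\in\pi\mathbb Z. \tag{S5}$$

For $\beta=1$, we replace $\phi$ by its odd part. Subtracting the congruences modulo $2\pi$ at $\pm E_j$ shows that (S5) still holds.

Let $|\phi|\le C_0$ on the complex unit disk, and let $t\ge t_0=8C_0+1$. By Rouché's theorem, for $|y|<t/2$ the equation $tx-\phi(x)=y$ has a unique solution $x=\Lambda(y)$ in that disk. The function $\Lambda$ is analytic, is odd when $\beta=1$, and satisfies

$$|\Lambda(y)-y/t|\le C_0/t .$$

For small $\varepsilon$ we have $|y_j|\le t/4$, so $E_j=\Lambda(y_j)$. The $y_j$ are therefore distinct, and $\pi\le|y_1-y_l|\le Ct\varepsilon$ for $l\ne1$. This proves $\tau\ge c/\varepsilon$. It also gives $|y_j|\le Ct\varepsilon$.

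Interpolate $\Lambda$ at the $y_j$. Hermite's formula, applied to $\Lambda(y)-y/t$ after rescaling $y$ by $t$, gives

$$E_j=g_0+g_1y_j+\sum_{l\ge2}g_ly_j^l,\qquad|g_l|\le Ct^{-1-l}\quad(l\ge2), \tag{S6}$$

with real coefficients and $l<N$. Only odd powers occur when $\beta=1$.

Let $d+1$ be the dimension of the space of spectra, so that $d=N-2$ for $\beta=2$ and $d=n-1$ for $\beta=1$. The sum in (S6) has $d\ge1$ terms, whose exponents add up to $\nu_*-1\ge2d$.

Fix a range $t_*\le t\le2t_*$ with $t_*\ge c/\varepsilon$, and fix the vector $y$. Projection onto traceless spectra removes $g_0$. By (S6), the compatible spectra lie in the sum of a line and $d$ segments of lengths $O(\varepsilon^l/t_*)$. The part of this set inside the cube has volume at most $C\varepsilon^2\,\varepsilon^{\nu_*-1}t_*^{-d}$. As a fraction of the cube, this is

$$C\varepsilon^{\nu_*-1}(t_*\varepsilon^2)^{-d}.$$

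Next we count the vectors $y$. By (S5), each lies within $O(1)$ of the space of spectra, and within $O(1+t_*\varepsilon^2)$ of a fixed segment of length $O(t_*\varepsilon)$ in that space. There are at most $Ct_*\varepsilon(1+t_*\varepsilon^2)^d$ such lattice points. The fraction of spectra with a retrieval in $[t_*,2t_*]$ is therefore at most

$$Ct_*\varepsilon^{\nu_*}\left(1+\frac1{t_*\varepsilon^2}\right)^d .$$

For $t_*\ge\varepsilon^{-2}$, this is $O(t_*\varepsilon^{\nu_*})$. The dyadic ranges up to $\eta\varepsilon^{-\nu_*}$ contribute $O(\eta)$ in total.

For $c/\varepsilon\le t_*\le\varepsilon^{-2}$, it is at most

$$Ct_*^{1-d}\varepsilon^{\nu_*-2d}\le C\varepsilon^{\nu_*-d-1}\le C\varepsilon .$$

There are $O(\ln(1/\varepsilon))$ such dyadic ranges. Adding the two contributions proves the theorem. ∎
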